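# A DIRECT PROOF OF $L^1$ BOUNDS IN NORMAL APPROXIMATION

Claude

*Autonomous unpublished manuscript*

Goldstein's inequality $\|F-\Phi\|_1\le 2E|W^*-W|$ bounds the $L^1$ distance from a standardized variable $W$ to the normal in terms of any coupling of $W$ to its zero biased version $W^*$. We prove it in a few lines by integrating the Stein equation for a half line over the endpoint of the half line. Neither Lipschitz test functions nor second derivatives are needed. The same lemma, together with a comparison of two tangent lines, gives a one-page proof of Goldstein's bound in the combinatorial central limit theorem, with leading constant 4 in place of 16. His bound for simple random sampling follows in a sharper form.

**1. Introduction.** Let $W$ have mean zero and variance 1. Following Goldstein and Reinert [12], a variable $W^*$ has the *$W$-zero biased distribution* if

$$EWf(W)=Ef'(W^*) \tag{1}$$

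for every absolutely continuous $f$ with $E|Wf(W)|<\infty$. Write $\Phi$ and $\varphi$ for the standard normal distribution function and density, and let

$$\|F-G\|_1=\int_{-\infty}^{\infty}|F(z)-G(z)|\,dz .$$

The following is the main theorem of Goldstein [10], where it is Theorem 1.1.

THEOREM 1.1. *Suppose that $W$ has mean zero, variance 1 and distribution function $F$, and that $W^*$, defined on the same space, has the $W$-zero biased distribution. Then*

$$\|F-\Phi\|_1\le 2E|W^*-W|.$$

In [10] the theorem is deduced from Lemma 2.1 of [9]. That lemma, like the later proofs known to us (see, e.g., [3] and [11]), rests on Kantorovich duality and on Stein's estimate

$$\|f_h''\|_\infty\le 2\|h'\|_\infty \tag{2}$$

for the bounded solution $f_h$ of the Stein equation with Lipschitz test function $h$. The work lies in (2). To prove it, one represents $h$ and $f_h$ as integrals of $h'$, differentiates the Stein equation to obtain a formula for $f_h''$, determines the signs of the weights in that formula, and computes their total mass. See [16] and Lemma 2.4 of [3], or [6] and [15] for systematic treatments of such formulas.

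In Section 2 we bypass both the duality and this calculation. Since $\|F-\Phi\|_1$ is an integral over half lines, we work with the explicit solution $f_z$ for the half line $(-\infty,z]$. Two facts suffice: $xf_z(x)$ increases in $x$, and $\int f_z(x)\,dz=1$. By the first, an increment of $xf_z(x)$ has the same sign for all $z$, so by the second its $L^1(dz)$ norm can be read off at once. Both facts are classical, and both are proved below.

The longest proof in [10] is that of its Theorem 6.1, on sums $\sum_i a_{i,\pi(i)}$ over a uniform permutation of $\{1,\dots,n\}$. With $\gamma$ the third moment ratio defined in (9), the bound obtained there is

$$\|F-\Phi\|_1\le\Big(16+\frac{56}{n-1}+\frac{8}{(n-1)^2}\Big)\gamma . \tag{3}$$

In Section 3 we prove

$$\|F-\Phi\|_1\le\Big(4+\frac{4}{\sqrt{n-1}}\Big)\gamma\le 8\gamma,$$

without constructing $W^*$ and without computing the variance of a conditional expectation. In Section 4 we deduce the sampling bound in Theorem 5.1 of [10], with its factor $(1+n/N)^2$ removed. No result of [9] or [10], and no bound on solutions of the Stein equation, is assumed.

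**2. The zero bias bound.** Let

$$R(x)=\frac{\Phi(-x)}{\varphi(x)}=\int_0^\infty e^{-xt-t^2/2}\,dt$$

be the Mills ratio. The first expression gives $R'(x)=xR(x)-1$, and the second shows that $R$ is decreasing and convex. For $z\in\mathbf R$, set

$$f_z(x)=\begin{cases}\Phi(-z)R(-x),& x\le z,\\ \Phi(z)R(x),& x> z.\end{cases}$$

This function is positive, bounded and continuous. For $x\neq z$, the formula for $R'$ gives the Stein equation

$$f_z'(x)=xf_z(x)+\mathbf 1(x\le z)-\Phi(z), \tag{4}$$

which we take as the definition of $f_z'(x)$ at $x=z$.

LEMMA 2.1. *For all real $x$ and $y$,*

$$\int f_z(x)\,dz=1\qquad\text{and}\qquad \int|f_z'(y)-f_z'(x)|\,dz\le 2|y-x| .$$

PROOF. Using $\int_{-\infty}^x\Phi(z)\,dz=\varphi(x)+x\Phi(x)$ at $x$ and at $-x$,

$$\int f_z(x)\,dz=\frac{\Phi(-x)}{\varphi(x)}\big(\varphi(x)+x\Phi(x)\big)+\frac{\Phi(x)}{\varphi(x)}\big(\varphi(x)-x\Phi(-x)\big)=1 .$$

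Since $R$ is convex, $xR(x)=1+R'(x)$ is increasing, and hence so is $xR(-x)$. Thus the continuous function $xf_z(x)$ increases on each side of $z$, and so on all of $\mathbf R$. For $x<y$, (4) now gives

$$|f_z'(y)-f_z'(x)|\le yf_z(y)-xf_z(x)+\mathbf 1(x\le z<y).$$

By the first claim, the right-hand side integrates over $z$ to $2(y-x)$. $\square$

PROOF OF THEOREM 1.1. By (4), and by (1) applied to the bounded function $f_z$,

$$F(z)-\Phi(z)=E[f_z'(W)-Wf_z(W)]=E[f_z'(W)-f_z'(W^*)].$$

(The value assigned to $f_z'(z)$ could affect (1) only at atoms $z$ of $W^*$, a Lebesgue null set.) Tonelli's theorem and Lemma 2.1 yield

$$\|F-\Phi\|_1\le E\int|f_z'(W)-f_z'(W^*)|\,dz\le 2E|W^*-W|. \qquad\square$$

For the applications it is convenient to combine the $f_z$ into one function.

COROLLARY 2.1. *If $W$ is integrable with distribution function $F$, there is a differentiable function $f$ such that*

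$$\|F-\Phi\|_1=E[f'(W)-Wf(W)] \tag{5}$$

*and, for all real $x$ and $t$,*

$$|f(x+t)-f(x)-tf'(x)|\le t^2\qquad\text{and}\qquad |f'(x)|\le 2. \tag{6}$$

PROOF. Let $s(z)=\operatorname{sgn}(F(z)-\Phi(z))$ and $f(x)=\int s(z)f_z(x)\,dz$. By (4) and Lemma 2.1, $\int|f_z'(x)|\,dz\le 2|x|+1$. Fubini's theorem therefore shows that $f$ is a primitive of $\int s(z)f_z'(x)\,dz$. It also gives (5), upon multiplying (4) by $s(z)$, setting $x=W$ and integrating.

By Lemma 2.1, $|f|\le1$ and $f'$ is Lipschitz with constant 2, which proves the first bound in (6). Applying that bound with $t=\pm1$ gives $2|f'(x)|\le |f(x+1)-f(x-1)|+2\le4$. $\square$

**3. Combinatorial central limit theorem.** Let $\{a_{ij}\}$ be a real $n\times n$ array, let $\pi$ be uniformly distributed on the symmetric group $\mathcal S_n$, and put

$$Y=\sum_{i=1}^n a_{i,\pi(i)} . \tag{7}$$

With a dot denoting the average over an index, let $\tilde a_{ij}=a_{ij}-a_{i\cdot}-a_{\cdot j}+a_{\cdot\cdot}$. The mean and variance of $Y$ are (see [14])

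$$\mu=na_{\cdot\cdot}\qquad\text{and}\qquad\sigma^2=\frac1{n-1}\sum_{i,j}\tilde a_{ij}^2 . \tag{8}$$

We assume $\sigma^2>0$ and define

$$a_3=\sum_{i,j}|\tilde a_{ij}|^3\qquad\text{and}\qquad\gamma=\frac{a_3}{(n-1)\sigma^3}. \tag{9}$$

Hoeffding [14] proved the asymptotic normality of $Y$, and Ho and Chen [13] studied the rate by Stein's method. Bolthausen [1] obtained a supremum norm bound of order $\gamma$, for which Chen and Fang [2] gave an explicit constant. Goldstein's proof of the $L^1$ bound (3) constructs a zero bias coupling from a biased choice of four indices, and estimates it term by term in three cases, according to how those indices meet $\pi$. Chen and Röllin [4] give several Stein couplings for $Y$. As discussed in [11], bounds from such couplings typically call for the variance of a conditional expectation.

We use the invariance of $\pi$ under transpositions, which is standard in this literature, and we borrow the final summation from displays (97) and (98) of [10]. The step that shortens the proof is to expand $f$ from both ends of a transposition toward one intermediate point. The point is chosen so that both expansions can be summed exactly.

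THEOREM 3.1. *For $n\ge2$, let $Y$, $\mu$, $\sigma^2$ and $\gamma$ be given by (7)–(9). Then the distribution function $F$ of $W=(Y-\mu)/\sigma$ satisfies*

$$\|F-\Phi\|_1\le 4\gamma+\frac4n\le\Big(4+\frac4{\sqrt{n-1}}\Big)\gamma .$$

*In particular, (3) holds.*

PROOF. Replacing $a_{ij}$ by $\tilde a_{ij}/\sigma$, we may assume that every row and column of the array sums to zero, that $\sum_{i,j}a_{ij}^2=n-1$, and that $W=Y$. The array

$$b_{ij}=a_{i,\pi(j)}$$

is obtained by permuting columns. It therefore also has zero row and column sums and $\sum_{i,j}b_{ij}^2=n-1$, and its trace is $W$. Interchanging $\pi(i)$ and $\pi(j)$ preserves the law of $\pi$, so for all $i$ and $j$,

$$(W,b_{ii},b_{jj})=_d(W_{ij},b_{ij},b_{ji}),\qquad\text{where } W_{ij}=W+b_{ij}+b_{ji}-b_{ii}-b_{jj}. \tag{10}$$

*Two tangent lines:* With $f$ as in Corollary 2.1, let

$$S_{ij}=f(W)+(b_{ij}-b_{ii}-b_{jj})f'(W)\qquad\text{and}\qquad T_{ij}=f(W_{ij})-b_{ji}f'(W_{ij}).$$

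These are the tangent lines to $f$ at $W$ and at $W_{ij}$, evaluated at the same point $W_{ij}-b_{ji}$. Hence, by (6),

$$|S_{ij}-T_{ij}|\le(b_{ij}-b_{ii}-b_{jj})^2+b_{ji}^2, \tag{11}$$

while $S_{ii}=T_{ii}$. The vanishing row and column sums give

$$\sum_{i,j}b_{ij}S_{ij}=(n-1)f'(W),$$

and (10) gives

$$E\sum_{i,j}b_{ij}T_{ij}=E\sum_{i,j}b_{ii}\big(f(W)-b_{jj}f'(W)\big)=E[nWf(W)-W^2f'(W)].$$

Subtracting and using (5), we obtain

$$n\|F-\Phi\|_1=E\sum_{i\ne j}b_{ij}(S_{ij}-T_{ij})+E[(1-W^2)f'(W)]. \tag{12}$$

*Bounding the two terms:* The last term in (12) is at most 4, since $|f'|\le2$ and $EW^2=1$. For $i\neq j$, the pair $(\pi(j),\pi(i))$ is uniform over the $n(n-1)$ pairs $(k,l)$ with $k\ne l$. Applying (11) and then dropping the restrictions on the indices, the first term is at most

$$\frac1{n(n-1)}\sum_{i,j,k,l}|a_{ik}|\big[(a_{ik}-a_{il}-a_{jk})^2+a_{jl}^2\big]=\frac1{n(n-1)}\sum_{i,j,k,l}|a_{ik}|\big[a_{ik}^2+a_{il}^2+a_{jk}^2+a_{jl}^2\big].$$

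The equality holds because each cross term vanishes when summed over $j$ or over $l$. By Hölder's inequality, each of the four sums on the right is at most $n^2a_3$. Thus (12) yields $n\|F-\Phi\|_1\le 4n\gamma+4$, which is the first claim.

Hölder's inequality also gives $n-1=\sum_{i,j}a_{ij}^2\le(na_3)^{2/3}$. This says that $1/n\le\gamma/\sqrt{n-1}$, which proves the second claim. $\square$

**4. Simple random sampling.** Let $Y$ be the sum of a sample of size $n$ drawn uniformly without replacement from real numbers $x_1,\dots,x_N$, not all equal, with average $\bar x$. Its mean and variance are

$$\mu=n\bar x\qquad\text{and}\qquad\sigma^2=\frac{n(N-n)}{N(N-1)}\sum_{j}(x_j-\bar x)^2 .$$

Set

$$\beta=\frac{n(N-n)}{N(N-1)\sigma^3}\sum_j|x_j-\bar x|^3 .$$

Theorem 5.1 of [10] gives the bound $4\beta(1+n/N)^2$ for $2<n<N-1$, by a separate zero bias construction. We instead regard $Y$ as a sum of the form (7), a standard device used also in [2].

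THEOREM 4.1. *For $1\le n\le N-1$, the distribution function $F$ of $W=(Y-\mu)/\sigma$ satisfies*

$$\|F-\Phi\|_1\le4\beta .$$

PROOF. We may assume that $\sum_jx_j=0$ and $\sum_jx_j^2=1$. Passing to the complementary sample replaces $W$ by $-W$ and changes neither side of the inequality, so we may also assume that $p=n/N\le1/2$. Let $q=1-p$.

The $N\times N$ array $a_{ij}=(\mathbf 1(i\le n)-p)x_j$ has zero row and column sums, and $\sum_ia_{i,\pi(i)}=_dY$. Since

$$\sum_i|\mathbf 1(i\le n)-p|^3=Npq(p^2+q^2),$$

its ratio (9) equals $(p^2+q^2)\beta$. Further, $\sum_j|x_j|^3\ge N^{-1/2}$ by Hölder's inequality, and $\sigma^2\le n/N$. Hence $\beta=\sigma^{-1}\sum_j|x_j|^3\ge n^{-1/2}$, and so $1/N=p/n\le p\beta$. Theorem 3.1 now gives

$$\|F-\Phi\|_1\le4\beta(p^2+q^2+p)=4\beta\big(1-p(1-2p)\big)\le4\beta. \qquad\square$$

**5. Remarks.** The function $f_z$ is Stein's [16], and the monotonicity of $xf_z(x)$ is a familiar tool for supremum norm bounds; see Lemma 2.3 of [3]. The identity $\int f_z(x)\,dz=1$ expresses the fact that the Stein kernel of the standard normal is 1; see [8] for general representations of this kind. Because $f_h=-\int h'(z)f_z\,dz$, the inequality in Lemma 2.1 is the dual form of (2), and the convexity of $R$ is also what fixes the signs in the classical proof. What we claim is the shorter argument. Integrating an increment of a monotone function removes the need for a formula for $f_h''$ and for the evaluation of its weights.

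Integration over $z$ is essential here. Döbler [7] shows that the Lipschitz constant of $xf_z(x)$ is unbounded in $z$, whereas the proof of Lemma 2.1 gives the exact identity

$$\int|yf_z(y)-xf_z(x)|\,dz=|y-x|. \tag{13}$$

This identity also accounts for the constant 2 in Theorem 1.1. If $F^*$ is the distribution function of $W^*$, then (4) and (1) give $F^*(z)-\Phi(z)=E[Wf_z(W)-W^*f_z(W^*)]$, so by (13),

$$\|F^*-\Phi\|_1\le E|W^*-W|.$$

Theorem 1.1 is the sum of this bound and the elementary inequality $\|F-F^*\|_1\le E|W^*-W|$.

The results of [10] on independent sums and on cone measure apply Theorem 1.1 to explicit couplings, and we have not altered those arguments. The constants in Theorems 3.1 and 4.1 are not claimed to be optimal. For other work on the normal Stein equation with half line test functions, see [5].
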